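\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Zero-bias anomalies and conductance fluctuations in hybrid
d-wave structures: beyond circuit theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the mean and variance of the zero-bias conductance of a
disordered wire attached to a d-wave superconductor through an arbitrary
time-reversal symmetric interface. The signed Andreev reflection amplitudes
obey a closed scaling equation for any number of channels. When they sum to
zero, circuit theory gives no zero-bias anomaly. We find the residual anomaly
of a many-channel wire in closed form and show that it lies between $-5/12$
and $11/48$, in units of $2e^2/h$. In a long wire the variance takes one of
three universal values, two of which require a sign change of the order
parameter. An Andreev interferometer can therefore distinguish d-wave from
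s-wave pairing even when its islands are aligned.
\end{abstract}

\maketitle

\section{Introduction}

The subgap conductance of a normal-insulator-superconductor (N-I-S) junction
has a narrow feature at zero voltage when the normal side is disordered and
phase coherent\cite{ka91}. Disorder returns a quasi-particle to the interface
many times, and at zero energy the amplitudes for Andreev reflection at the
different attempts add in phase. If the order parameter changes sign around
the Fermi surface, these amplitudes can cancel. Cook, Raimondi and
Lambert\cite{crl96} showed by simulating a (100) interface that the zero-bias
anomaly (ZBA) is indeed much weaker for d-wave than for s-wave pairing. They
also found that an interferometer with aligned d-wave islands behaves much
like an s-wave one.

The suppression was later explained by Tanaka, Nazarov and
Kashiwaya\cite{tnk03}, who extended circuit theory\cite{na94} to specular
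d-wave interfaces of any orientation, including those with midgap
states\cite{hu94,tk95}. This theory and its
developments\cite{tngk04,ktb26,gkt26} are quasi-classical, and give the mean
conductance to leading order in the number of channels $N$. They do not
describe sample-to-sample fluctuations. Moreover, the leading-order anomaly
vanishes identically at a (110) interface and, as we shall see, at the
half-filled (100) interface simulated in Ref.~\cite{crl96}. In these cases
the whole ZBA lies beyond circuit theory.

For s-wave pairing the next order is known. The conductance is a function of
the transmission eigenvalues of the normal region\cite{be92}, and these obey
the Dorokhov-Mello-Pereyra-Kumar (DMPK) equation\cite{dmpk,be97}. In units of
$2e^2/h$, which we use throughout, a long wire has a weak-localization
correction $-1+4/\pi^2$\cite{wl} and a variance $16/15-48/\pi^4$\cite{ucf}.
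For d-wave pairing this route is closed, because the conductance depends on
the transmission eigenvectors as well. Quantum corrections have been found for
a chaotic dot between superconductors of opposite sign\cite{az97,bdwa11},
where the variance differs from that of a dot with a single contact, and there
is a general finite-element scheme for such corrections\cite{cn06}. We know of
no corresponding results for a wire with a d-wave contact.

The purpose of this paper is to obtain them. In section II, we show that the
signed eigenvalues of the Andreev reflection matrix satisfy a closed scaling
equation, for any $N$ and any interface. In section III, we derive the mean
and variance of the conductance with an error $O(1/N)$. This gives the
residual ZBA, eq.~(\ref{zba}), and its sharp bounds, eq.~(\ref{bounds}). It
also shows that long wires fall into three universality classes,
eq.~(\ref{classes}), which are selected by a single number characterizing the
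interface. In section IV, we apply these results to interferometers. The
longer derivations are given in two appendices.

\section{Scaling equation for a disordered N-S contact}

We start from the Bogoliubov-de Gennes equation on a lattice,
\begin{equation}
Eu=hu+\Delta v,\qquad Ev=\Delta u-hv ,
\label{bdg}
\end{equation}
where $h$ and $\Delta$ are real symmetric matrices. This describes any singlet
superconductor with time-reversal symmetry. The orientation, the barrier, the
roughness and the spatial profile of $\Delta$ are arbitrary, so that a real
self-consistent order parameter is included. The normal lead has $N$ open
channels. We assume that the superconductor has no propagating mode at $E=0$,
which holds for a d-wave strip of finite width unless a channel lies exactly
on a node.

At $E=0$ the $2N\times2N$ reflection matrix ${\bf r}$ is then unitary. In a
basis of real transverse modes it satisfies ${\bf r}={\bf r}^T$,
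$r_{hh}=r_{ee}^*$ and $r_{eh}=-r_{he}^*$. Hence $A=ir_{he}$ is Hermitian. We
call its eigenvalues $a_j\in[-1,1]$ the Andreev amplitudes, and write
$m_k=\sum_ja_j^k$. The polar decomposition for this symmetry class
is\cite{bdwa11}
\begin{equation}
{\bf r}=\begin{pmatrix}r_{ee}&r_{eh}\\ r_{he}&r_{hh}\end{pmatrix}
=U\begin{pmatrix}b&-ia\\ -ia&b\end{pmatrix}U^T,\qquad
U=\begin{pmatrix}V&0\\0&V^*\end{pmatrix},
\label{polar}
\end{equation}
with $V$ unitary, $a={\rm diag}(a_j)$ and $b=(1-a^2)^{1/2}$. The conductance
is\cite{be97}
\begin{equation}
G=2\,{\rm Tr}\,r_{he}^\dagger r_{he}=2m_2 .
\label{cond}
\end{equation}

The signs of the $a_j$ drop out of eq.~(\ref{cond}), but they record the
pairing symmetry. Let $(u,v)$ be the zero-energy state generated by incoming
electron amplitudes $c$. By eq.~(\ref{bdg}),
$u^\dagger hv-(hu)^\dagger v=u^\dagger\Delta u+v^\dagger\Delta v$. Summed over
all sites beyond a cross-section far out in the lead, the left-hand side
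reduces to a Wronskian, equal to $ic^\dagger r_{he}c$ for flux-normalized
modes. Therefore
\begin{equation}
c^\dagger Ac=u^\dagger\Delta u+v^\dagger\Delta v .
\label{green}
\end{equation}
If $\Delta$ is a non-negative matrix, as for on-site pairing of one sign, then
all $a_j\geq0$, whatever the interface.

For a specular interface in the Andreev approximation the amplitudes are
explicit. Consider a channel with barrier transparency $\Gamma$, and let
$\sigma_\pm$ be the signs of the gap on its transmitted and reflected
trajectories. Andreev reflection on these trajectories gives factors
$-i\sigma_\pm$, and the sum over multiple reflections is\cite{tk95}
\begin{equation}
a=\frac{\sigma_+\Gamma}{1+\sigma_+\sigma_-(1-\Gamma)} .
\label{specular}
\end{equation}
An ordinary channel, $\sigma_+=\sigma_-$, has $a=\pm\Gamma/(2-\Gamma)$.
Channels with a midgap state, $\sigma_+=-\sigma_-$, occur in pairs $\pm k_y$
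and have $a=+1$ and $a=-1$.

We now place a disordered wire of length $L$ and mean free path $l$ in front
of the interface. We describe it by the usual isotropic
model\cite{dmpk,be97}, in which it is built from independent thin slices. The
electron reflection matrix $w$ of a slice is complex, symmetric and Gaussian,
with $\langle w\rangle=\langle ww\rangle=0$ and
\begin{equation}
\langle w_{jk}w^*_{mn}\rangle=(\delta_{jm}\delta_{kn}+\delta_{jn}\delta_{km})\,dt,
\qquad t=\frac{s}{N+1},\qquad s=\frac{L}{l}.
\label{slice}
\end{equation}
Thus $t$ measures the resistance of the wire. At zero energy holes see the
complex conjugate of $w$. With $W={\rm diag}(w,w^*)$, the addition of a slice
gives
\begin{equation}
{\bf r}\to W+(1-WW^\dagger)^{1/2}\,{\bf r}\,(1+W^\dagger{\bf r})^{-1}(1-W^\dagger W)^{1/2}.
\label{add}
\end{equation}
This rule is covariant under ${\bf r}\to U{\bf r}U^T$, $W\to UWU^T$, and the
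distribution of $W$ is invariant. The matrix $V$ can therefore be discarded at
every step, and the $a_j$ evolve among themselves. As shown in appendix A, any
smooth symmetric function $F$ of the amplitudes obeys
$d\langle F\rangle/dt=\langle{\cal L}F\rangle$, where
\begin{equation}
{\cal L}=\sum_j\Big[2a_j^2(1-a_j^2)\frac{\partial^2}{\partial a_j^2}
+\Big(-4a_j^3+2a_j(1-a_j^2)\sum_{k\neq j}\frac{a_k}{a_j-a_k}\Big)
\frac{\partial}{\partial a_j}\Big].
\label{scaling}
\end{equation}

Equation (\ref{scaling}) is exact for all $N$ and $L$. In terms of
$\mu_j=1/a_j$ it reads
\begin{equation}
{\cal L}=\frac{2}{J}\sum_j\frac{\partial}{\partial\mu_j}(\mu_j^2-1)J
\frac{\partial}{\partial\mu_j},\qquad J=\prod_{j<k}|\mu_j-\mu_k| .
\label{mu}
\end{equation}
When all $\mu_j\geq1$, this is the DMPK operator for transmission eigenvalues
$T_j=2/(1+\mu_j)$. A sign-changing order parameter adds a second species of
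eigenvalue, on $\mu\leq-1$. The interface enters only through the initial
values of the $a_j$. For example, by eq.~(\ref{specular}), a (110) interface
of any transparency gives the same distribution of $G$ as a transparent (100)
interface with equal numbers of positive and negative channels.

It is convenient to collect the amplitudes into the spectral current of
circuit theory,
\begin{equation}
I(\phi)=\sum_j\frac{2a_j\sin\phi}{1+a_j\cos\phi},\qquad G=I'(\pi/2),
\label{current}
\end{equation}
where primes denote derivatives with respect to the angle. The scaling
equation then becomes the It\^o equation (see appendix A)
\begin{align}
dI&=-\left[II'+(I'-I\cot\phi)'\right]dt+dM(\phi),
\label{burgers}\\
dM(\phi)\,dM(\psi)&=8\,\partial_\phi\partial_\psi
\frac{I(\phi)\sin\phi-I(\psi)\sin\psi}{\cos\phi-\cos\psi}\,dt ,
\label{noise}
\end{align}
in which $M$ is a martingale. The term $II'$ alone gives the flow equation
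found for s-wave junctions by Beenakker, Rejaei and Melsen\cite{brm94}. The
remaining terms carry the quantum corrections.

To define the ZBA we also need the background conductance $G_V$. This refers
to voltages far above the Thouless energy, but below the scale on which the
reflection matrix of the interface varies. Following Brouwer and
Beenakker\cite{bb95}, we describe this regime by taking the electron and hole
blocks of $W$ to be independent. The matrix ${\bf r}$ remains symmetric and
unitary, and may be read as the scattering matrix of a normal two-terminal
conductor with transmission matrix $r_{he}$. Equation (\ref{add}) now adds an
independent slice to each end of this conductor, and each slice contributes
one DMPK operator. Hence
\begin{equation}
G_V=2\sum_jT_j ,
\label{gv}
\end{equation}
where the $T_j$ start from the values $a_j^2$ of the interface and follow the
DMPK equation up to $2t$. The anomaly is
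$\Delta G=\langle G\rangle-\langle G_V\rangle$.

\section{Results for the conductance of N-I-S structures}

From here on, $a_j$, $m_k$ and $I_0$ refer to the interface alone. Define
$\zeta(\phi)$ by
\begin{equation}
\phi=\zeta+tI_0(\zeta).
\label{char}
\end{equation}
In appendix B we show that at $\phi=\pi/2$ this equation has exactly one root
$\zeta_0$ in $(0,\pi)$, that $\zeta(\phi)$ is analytic nearby, and that
\begin{align}
\langle G\rangle&=G_c+\delta G+O(1/N),\qquad
G_c=\frac{I_0'(\zeta_0)}{1+tI_0'(\zeta_0)},
\label{mean}\\
\delta G&=\partial_\phi^2\ln\frac{\zeta'(\phi)\sin\phi}{\sin\zeta(\phi)}
\bigg|_{\phi=\pi/2},
\label{wl}\\
{\rm var}\,G&=8\,\partial_\phi^2\partial_\psi^2
\ln\frac{\cos\zeta(\phi)-\cos\zeta(\psi)}{\cos\phi-\cos\psi}
\bigg|_{\phi=\psi=\pi/2}+O(1/N).
\label{var}
\end{align}
The errors are at most $C(s)/N$, where $C(s)$ is independent of the interface.
For the amplitudes (\ref{specular}), $G_c$ is the result of Ref.~\cite{tnk03},
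whose proximity angle is $\pi/2-\zeta_0$. Equations (\ref{wl}) and (\ref{var})
give the next order.

We first apply them to the ZBA. Let $G_B=2m_2>0$ be the conductance of the
interface, and put
\begin{equation}
p=\frac{1}{1+tG_B},\qquad q=1-p,\qquad
\eta=\frac{m_3}{m_2},\qquad\kappa=\frac{m_4}{m_2}.
\end{equation}
Here $p$ is the fraction of the series resistance due to the interface, and
$\eta^2\leq\kappa\leq1$ by the Cauchy-Schwarz inequality.

The background follows from the same formulae. For amplitudes $T_j/(2-T_j)$
one has $I'(0)=\sum_jT_j$, and the expansion of the mean then holds at
$\phi=0$ (see appendix B). With $T_j=a_j^2$, the initial current is
$m_2(\zeta+c_1\zeta^3+\dots)$, where $c_1=\kappa/4-1/6$. Solving
eq.~(\ref{char}) at $2t$ gives $\zeta=p\phi-qc_1p^3\phi^3+\dots$, so that the
logarithm in eq.~(\ref{wl}) is $-[2qc_1p^2+(1-p^2)/6]\phi^2+\dots$. Thus, for
any interface,
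\begin{equation}
\langle G_V\rangle=pG_B-\tfrac23(1-p^2)+qp^2\left(\tfrac43-2\kappa\right)+O(1/N).
\label{background}
\end{equation}
For $p\to0$ the correction is $-2/3$, in agreement with Ref.~\cite{bb95}.

At zero bias, applying eq.~(\ref{scaling}) to $m_2$ gives the exact initial
slope
\begin{equation}
\frac{d\langle G\rangle}{dt}\bigg|_{t=0}=-G_B^2+4m_1(m_1-2m_3)+4m_2-12m_4 .
\label{slope}
\end{equation}
The first term is series addition. The second is the usual proximity anomaly,
which is of order $N$ at fixed $s$. For s-wave pairing $m_1$ cannot vanish,
by eq.~(\ref{green}). For d-wave pairing it can, and we call an interface with
$m_1=0$ balanced.

A specular (110) interface is balanced, since all its amplitudes come in pairs
$\pm1$. So, in the Andreev approximation, is the (100) interface of the
half-filled square lattice used in Ref.~\cite{crl96}. There
$\cos k_x=-\cos k_y$, so that the gap is proportional to $\cos k_y$ and the
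longitudinal velocity to $\sin k_y$. The channels $k_y$ and $\pi-k_y$
therefore have equal transparencies and opposite amplitudes.

For a balanced interface $I_0(\pi/2)=2m_1=0$. Hence $\zeta_0=\pi/2$ and
$G_c=pG_B$, so that there is no anomaly of order $N$ at any length. Writing
$x=\zeta-\pi/2$, $y=p(\phi-\pi/2)$ and $c_2=\kappa-2/3$, we have
$I_0=G_B(x+\eta x^2+c_2x^3+\dots)$. Equation (\ref{char}) becomes
$y=x+q\eta x^2+qc_2x^3+\dots$, with the inverse
\begin{equation}
x=y-q\eta y^2+(2q^2\eta^2-qc_2)y^3+\dots .
\end{equation}
Substitution in eq.~(\ref{wl}) gives
\begin{equation}
\delta G=-(1-p^2)+qp^2(4-6\kappa)+8p^2q^2\eta^2 .
\label{wlbal}
\end{equation}
To first order in $t$ this equals $t(4m_2-12m_4)$, as required by
eq.~(\ref{slope}). Subtracting eq.~(\ref{background}), we obtain the residual
anomaly
\begin{equation}
\Delta G=\frac{q}{3}\left[(8-12\kappa)p^2-p-1\right]+8p^2q^2\eta^2+O(1/N).
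\label{zba}
\end{equation}

In both of the above examples $\eta=0$. A (110) junction has $\kappa=1$, and
always shows a dip on top of its broad midgap resonance. A balanced tunnel
contact without midgap states has $\kappa\to0$. It shows a peak for
$p>(1+\sqrt{33})/16\approx0.42$ and a dip for smaller $p$. In a long wire
every balanced interface gives the same dip, $\Delta G=-1/3$.

Equation (\ref{zba}) also limits the size of the anomaly. Up to $O(1/N)$,
every balanced interface satisfies
\begin{equation}
-\frac{5}{12}\leq\Delta G\leq\frac{11}{48}.
\label{bounds}
\end{equation}
For the lower bound, note that eq.~(\ref{zba}) is smallest at $\eta=0$,
$\kappa=1$. It then equals $(4p^3-3p^2-1)/3$, whose minimum is $-5/12$ at
$p=1/2$. For the upper bound, replace $\eta^2$ by $\kappa$. The result is
linear in $\kappa$, so only the end points need be examined. At $\kappa=0$ it
is $(9p^2-8p^3-1)/3$, with maximum $11/48$ at $p=3/4$. At $\kappa=1$ its
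derivative is $2p(1-2p)(7-8p)$ and its maximum is $1/12$. Both bounds are
sharp: the lower is reached with $a_j=\pm1$, and the upper is approached with
$a_j=\pm\epsilon$ as $\epsilon\to0$.

We turn next to long wires with a general interface. Suppose that, as
$N\to\infty$, the distribution of the $a_j$ tends to a probability measure
$\nu$ which is not concentrated at $a=0$. We take this limit first and then
let $s\to\infty$. Since the overall sign of $\Delta$ is immaterial, we choose
it so that $\int a\,d\nu\geq0$, and define
\begin{equation}
\Lambda=\int\frac{a}{1+a}\,d\nu(a),\qquad-\infty\leq\Lambda\leq\tfrac12 .
\label{lambda}
\end{equation}
When $\Lambda=0$ we assume that $K=\int a^2(1+a)^{-2}d\nu$ is finite, which is
so if the support of $\nu$ avoids $-1$. We shall show that the limits depend
only on the sign of $\Lambda$:
\begin{equation}
\begin{array}{c|c|l}
&\delta G&\qquad\quad{\rm var}\,G\\[2pt] \hline
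\rule{0pt}{18pt}\Lambda>0\ &\ -1+4/\pi^2\ &\ \dfrac{16}{15}-\dfrac{48}{\pi^4}\approx0.574\\[10pt]
\Lambda=0\ &\ -1+4/\pi^2\ &\ \dfrac{16}{15}+\dfrac{1648}{243\pi^4}\approx1.136\\[10pt]
\Lambda<0\ &\ -1\ &\ \dfrac{16}{15}\approx1.067
\end{array}
\label{classes}
\end{equation}

For $N\to\infty$, eq.~(\ref{char}) becomes
\begin{equation}
\phi=\zeta+s\sin\zeta\,H(\cos\zeta),\qquad
H(c)=\int\frac{2a\,d\nu}{1+ac}.
\label{charlim}
\end{equation}
The function $H$ is strictly decreasing on $(-1,1)$, with $H(0)\geq0$ and
$H(1^-)=2\Lambda$. This leaves three cases.

(i) If $\Lambda<0$, then $H(\cos\zeta)$ has a single, simple zero at some
$\zeta_*\in(0,\pi/2]$. With $\zeta=\zeta_*+\xi/s$, the right-hand side of
eq.~(\ref{charlim}) tends to $\zeta_*+C_*\xi$, where
$C_*=-\sin^2\zeta_*\,H'(\cos\zeta_*)>0$.

(ii) If $\Lambda>0$, take $\zeta$ small with $|\arg\zeta|<\pi/8$. Then
$|1+a\cos\zeta|\geq\min(1,1+a)$, and $H(\cos\zeta)\to2\Lambda$ by dominated
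convergence. With $\zeta=\xi/s$, the right-hand side tends to $2\Lambda\xi$.

(iii) If $\Lambda=0$, subtracting $H(1)=0$ gives
$$
H(\cos\zeta)=2(1-\cos\zeta)\int\frac{a^2\,d\nu}{(1+a)(1+a\cos\zeta)}\sim K\zeta^2
$$
in the same sector. With $\zeta=\xi s^{-1/3}$, the right-hand side tends to
$K\xi^3$.

In each case the convergence is locally uniform for complex $\xi$, and the
limit has a simple root at $\phi=\pi/2$. The inverse functions therefore
converge near $\pi/2$, together with their derivatives. In all cases
$\zeta'\to0$, so that $G_c=(1-\zeta')/t\sim1/t$ and the leading conductance
does not distinguish between them.

Equations (\ref{wl}) and (\ref{var}) are unchanged if $\zeta'/\sin\zeta$ is
multiplied by a constant, or if $\cos\zeta$ is shifted and rescaled. In case
(i), $\zeta'/\sin\zeta$ becomes constant and $\delta G=-1$. In cases (ii) and
(iii) it becomes proportional to $1/\phi$ and $\delta G=-1+4/\pi^2$. In the
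variance, $\cos\zeta$ may be replaced by $\phi^\alpha$, with $\alpha=1$, $2$
and $2/3$ in cases (i), (ii) and (iii). The derivatives are evaluated in
appendix B, and give
\begin{equation}
{\rm var}\,G=\frac{16}{15}\left[1-\frac{(\alpha^2-1)(\alpha^2+11)}{\pi^4}\right].
\label{alpha}
\end{equation}
This completes the derivation of eq.~(\ref{classes}).

The first row of eq.~(\ref{classes}) reproduces the s-wave
values\cite{wl,ucf}. By eq.~(\ref{green}), a pair potential of one sign always
gives $\Lambda>0$, so the other two rows require a sign change. Physically,
$\Lambda\geq0$ means that the proximity angle at the interface reaches $\pi/2$
in a long wire, while for $\Lambda<0$ it stops at $\pi/2-\zeta_*$.

A d-wave junction can belong to any of the three classes. If a finite fraction
of the channels carry midgap states, as at a misoriented specular interface,
then $\nu$ has an atom at $-1$ and $\Lambda=-\infty$. The variance is then
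$16/15$ for every barrier. At a (100) interface, eq.~(\ref{specular}) gives
\begin{equation}
2\Lambda=\lim_{N\to\infty}\frac1N\Big[\sum_{+}\Gamma_j-\sum_{-}\frac{\Gamma_j}{1-\Gamma_j}\Big],
\end{equation}
where the sums run over the $N_+$ positive and $N_-$ negative channels. For a
common transparency $\Gamma$ and $N_+>N_-$, there is a transition at
\begin{equation}
\Gamma_c=1-N_-/N_+ .
\end{equation}
For a cylindrical Fermi surface the sine of the angle of incidence is
uniformly distributed and the nodes lie at $\pm\pi/4$. Hence
$N_-/N_+=\sqrt2-1$ and $\Gamma_c=2-\sqrt2\approx0.59$. Below this transparency
the fluctuations are those of an s-wave junction, and above it the variance is
larger by a factor of about $1.86$.

\section{Results for two d-wave islands}

We now attach two superconducting islands to the end of the wire through
separate contacts, so that the reflection matrix of the interface is a direct
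sum. A phase difference $\chi$ multiplies the blocks $r_{eh}$ and $r_{he}$ of
the second island by $e^{\pm i\chi}$. At $\chi=0$ and $\chi=\pi$ time-reversal
symmetry is intact. The amplitudes are then $\{a^{(1)}_j\}\cup\{a^{(2)}_j\}$
and $\{a^{(1)}_j\}\cup\{-a^{(2)}_j\}$ respectively, and all the above results
apply. Rotating a tetragonal d-wave island by $\pi/2$ reverses its $\Delta$
and exchanges these two sets. This is the shift by $\pi$ found in
Ref.~\cite{crl96}.

Consider two identical, aligned islands. At $\chi=\pi$ the set of amplitudes
is symmetric about zero, whatever the pairing. The ZBA is then given by
eq.~(\ref{zba}) with $\eta=0$. Since $a/(1+a)<a$ for $a\neq0$, we also have
$\Lambda<0$. At $\chi=0$ the class is that of a single island. For a long wire
it follows that
\begin{equation}
\frac{{\rm var}\,G(\chi=\pi)}{{\rm var}\,G(\chi=0)}=
\begin{cases}
(1-45/\pi^4)^{-1}\approx1.86,&\Lambda>0,\\
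1,&\Lambda<0,
\end{cases}
\end{equation}
where $\Lambda$ refers to one island. The first line applies to all s-wave
islands. The second applies to d-wave islands which are misoriented with
respect to the contacts or sufficiently transparent. The fluctuations thus
reveal the pairing symmetry without any rotation of one island relative to the
other.

A stronger statement holds when the amplitudes of one island, say the second,
are themselves symmetric about zero, as in the two balanced examples of
section III. The whole distribution of $G$ then has period $\pi$ in $\chi$,
for every $N$ and $L$. Indeed, $\chi\to\chi+\pi$ replaces $a^{(2)}$ by
$-a^{(2)}$ in eq.~(\ref{polar}), and this is undone by a permutation of the
channels of that island. The permutation is a transformation
${\bf r}\to U{\bf r}U^T$ which commutes with the phase factors. By the
covariance of eq.~(\ref{add}), it leaves the distribution of $G$ unchanged.
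This argument uses the isotropic mixing of the two contacts by the wire. It
does not apply to the geometries of Ref.~\cite{crl96}, in which the islands
flank the normal region.

\section{Discussion}

At zero energy, a singlet superconductor with time-reversal symmetry acts on a
disordered wire only through $N$ signed amplitudes, which obey the DMPK
equation continued to negative values. Two combinations of them govern the
effects studied here. The sum $\sum_ja_j$ controls the suppression of the ZBA
seen in Ref.~\cite{crl96}. When it vanishes, the anomaly is of order $e^2/h$
however wide the junction, and is given by eq.~(\ref{zba}). The sum
$\sum_ja_j/(1+a_j)$ selects the universality class of the fluctuations. In a
long wire these can show a sign change of the order parameter even though the
leading conductance is just that of the normal wire.

These results hold within the isotropic model of the wire. The expansions
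require $N\to\infty$ at fixed $L/l$, and we have not treated lengths
comparable with the localization length $Nl$, although eq.~(\ref{scaling})
remains valid there. The samples of Ref.~\cite{crl96} have conductances of
order unity or less, so we do not attempt a quantitative comparison with them.
We have found the height of the anomaly, using the standard description of the
finite-voltage background, but not its line shape. Interfaces which break
time-reversal symmetry, for instance through a subdominant $d+is$ component,
would need a different scaling equation.

\appendix

\section{Derivation of the equations of section II}

Expanding eq.~(\ref{add}) to second order gives
$$
d{\bf r}=W-{\bf r}W^\dagger{\bf r}+{\bf r}W^\dagger{\bf r}W^\dagger{\bf r}
-\tfrac12\left(WW^\dagger{\bf r}+{\bf r}W^\dagger W\right).
$$
In the continuum limit the quadratic terms are replaced by their averages. By
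eq.~(\ref{slice}),
$\langle wXw^*\rangle=\langle w^*Xw\rangle=(X^T+{\rm Tr}X)\,dt$ and
$\langle wXw\rangle=0$. Take ${\bf r}$ in the form (\ref{polar}) with $V=1$.
Then $\langle W^\dagger{\bf r}W^\dagger\rangle$ has vanishing diagonal blocks
and off-diagonal blocks $-i(a+m_1)dt$, where $m_1$ is the current value of
${\rm Tr}A$. Also $\langle WW^\dagger\rangle=(N+1)dt$. The hole-electron block
yields
\begin{equation}
dA=-(aw^*b+bwa)+\left[(1-2a^2)(a+m_1)-(N+1)a\right]dt .
\end{equation}
The diagonal elements of the noise are uncorrelated, with variance
$4a_j^2(1-a_j^2)dt$. For $j\neq k$,
$\langle|dA_{jk}|^2\rangle=(a_j^2+a_k^2-2a_j^2a_k^2)dt$. For distinct
amplitudes, second-order perturbation theory gives the drift of $a_j$ as
$$
(1-2a_j^2)(a_j+m_1)-(N+1)a_j+\sum_{k\neq j}\frac{a_j^2+a_k^2-2a_j^2a_k^2}{a_j-a_k}.
$$
The identity
$$
\frac{a_j^2+a_k^2-2a_j^2a_k^2}{a_j-a_k}
=\frac{2a_j(1-a_j^2)a_k}{a_j-a_k}+a_j-(1-2a_j^2)a_k
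$$
reduces this to the drift in eq.~(\ref{scaling}). Equation (\ref{mu}) follows
from $\partial/\partial\mu=-a^2\partial/\partial a$.

Next let $F(z)=\sum_j\ln(\mu_j-z)$ and $g(z)=\sum_j(\mu_j-z)^{-1}$. We apply
eq.~(\ref{mu}), use $(\mu^2-1)/(\mu-z)=\mu+z+(z^2-1)/(\mu-z)$, and symmetrize
the double sum. This gives
\begin{align}
{\cal L}F&=N(N+1)+(1-z^2)\left(g^2+\partial_zg\right),\\
dF(z)\,dF(\tilde z)&=4\left[N+\frac{(z^2-1)g(z)-(\tilde z^2-1)g(\tilde z)}{z-\tilde z}\right]dt .
\end{align}
With $z=-\cos\phi$, one has $I=2g\sin\phi=-2\partial_\phi F$ and
$$
(1-z^2)\left(g^2+\partial_zg\right)=\tfrac14I^2+\tfrac12\left(I'-I\cot\phi\right).
$$
Differentiating with respect to the angles gives eqs.~(\ref{burgers}) and
(\ref{noise}). Since $I$ is a smooth function of ${\bf r}$, its drift and
covariance are continuous. The equations therefore also hold where amplitudes
vanish or coincide.

\section{Derivation of the equations of section III}

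We follow eq.~(\ref{burgers}) along its characteristics, a method used for
Dyson Brownian motion in Refs.~\cite{hl19,sw19}. Constants depend only on $s$,
and $O(\cdot)$ for a random quantity refers to each of its $L^n$ norms. On a
compact subset of the strip $0<{\rm Re}\,\phi<\pi$, the cosine stays away from
the real half-lines $|z|\geq1$. There $I$, the drift $(I'-I\cot\phi)'$, the
kernel in eq.~(\ref{noise}) and their derivatives are bounded by $CN$ for all
values of the amplitudes. We also use $t\leq s/N$.

\emph{The characteristic.} Let $\Phi_\tau(\zeta)=\zeta+\tau I_0(\zeta)$ for
$0\leq\tau\leq t$. For real $\zeta$, each term of $I_0$ increases with $a_j$,
so that
$$
-2N\cot(\zeta/2)\leq I_0(\zeta)\leq2N\tan(\zeta/2).
$$
Hence $\Phi_t(\zeta)=\pi/2$ has a root, and all roots lie a distance at least
$\epsilon(s)>0$ from $0$ and $\pi$. Furthermore
$$
I_0'-I_0\cot\zeta=\sum_j\frac{2a_j^2\sin^2\zeta}{(1+a_j\cos\zeta)^2}\geq0 .
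$$
At a root, $tI_0\cot\zeta_0=(\pi/2-\zeta_0)\cot\zeta_0\geq0$, and so
$\Phi_\tau'(\zeta_0)\geq1$. Every crossing of $\pi/2$ is thus upwards, and the
root is unique.

The points $\Phi_\tau(\zeta_0)$ lie between $\zeta_0$ and $\pi/2$, and
$\Phi_\tau'$ and $\Phi_\tau''$ are bounded near $\zeta_0$. There is therefore
a disc $D$ about $\zeta_0$, with radius depending only on $s$, on which
${\rm Re}\,\Phi_\tau'\geq1/2$, so that each $\Phi_\tau$ is one-to-one. We may
also take all the images $\Phi_\tau(D)$ to lie inside a fixed closed rectangle
$Q$ in the strip, symmetric about the real axis, and at a fixed distance from
its boundary. On these images define $\bar I$ by
$\bar I(\Phi_\tau(\zeta),\tau)=I_0(\zeta)$. It solves
$\partial_\tau\bar I+\bar I\bar I'=0$. We write $\delta I=I-\bar I$.

\emph{A bound on $\delta I$.} For $\zeta\in D$, let $\phi_\tau$ solve
$d\phi_\tau/d\tau=I(\phi_\tau,\tau)$ with $\phi_0=\zeta$, stopped when it
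leaves $Q$. Along this random path the term $II'$ cancels, and
$X_\tau=I(\phi_\tau,\tau)-I_0(\zeta)$ obeys
$$
dX=-(I'-I\cot\phi)'\,d\tau+dM .
$$
The total drift and quadratic variation are at most $CNt\leq Cs$. By the
Burkholder-Davis-Gundy inequality, $X^*=\sup_\tau|X_\tau|=O(1)$. Up to the
stopping time, $|\phi_\tau-\Phi_\tau(\zeta)|\leq tX^*$.

If the path is not stopped, then
$|\delta I(\Phi_\tau(\zeta),\tau)|\leq X^*+CNtX^*\leq C'X^*$. If it is
stopped, then $tX^*$ exceeds a fixed constant, and the trivial bound
$|\delta I|\leq CN$ again gives $|\delta I|\leq C'X^*$. Thus
$\delta I(\Phi_\tau(\zeta),\tau)=O(1)$, uniformly in $\zeta\in D$ and
$\tau\leq t$. By Cauchy's formula, the same holds for its derivatives on a
smaller disc.

\emph{The correction.} Put
$Y(\zeta,\tau)=\Phi_\tau'(\zeta)\,\delta I(\Phi_\tau(\zeta),\tau)$. Since
$\partial_\tau\Phi'=I_0'=\Phi'\bar I'$, eq.~(\ref{burgers}) gives
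$$
dY=-\Phi'\left[\delta I\,\delta I'+(I'-I\cot\phi)'\right]d\tau+\Phi'dM ,
$$
with the right-hand side evaluated at $\phi=\Phi_\tau(\zeta)$. By the bound
just proved, all drift terms containing $\delta I$ integrate to
$O(t)=O(1/N)$. The remaining drift is a total derivative, because
$$
\Phi'(\bar I'-\bar I\cot\phi)'=\partial_\zeta\left(\frac{I_0'}{\Phi'}-I_0\cot\Phi\right)
=\partial_\zeta\partial_\tau\ln\frac{\Phi'}{\sin\Phi}.
$$
Consequently
\begin{equation}
Y(\zeta,t)=-\partial_\zeta\ln\frac{\Phi_t'\sin\zeta}{\sin\Phi_t}+{\cal M}(\zeta)+O(1/N),
\label{y}
\end{equation}
where ${\cal M}=\int\Phi'dM$ has zero mean.

The kernel in eq.~(\ref{noise}) is linear in $I$. Replacing $I$ by $\bar I$
therefore changes the covariance of ${\cal M}$ by $O(1/N)$. After this
replacement, the fraction in eq.~(\ref{noise}) equals
$-\partial_\tau\ln[\cos\Phi_\tau(\zeta)-\cos\Phi_\tau(\tilde\zeta)]$, so that
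\begin{equation}
\langle{\cal M}(\zeta){\cal M}(\tilde\zeta)\rangle
=8\,\partial_\zeta\partial_{\tilde\zeta}
\ln\frac{\cos\zeta-\cos\tilde\zeta}{\cos\Phi_t(\zeta)-\cos\Phi_t(\tilde\zeta)}+O(1/N).
\label{cov}
\end{equation}
Division by $\Phi_t'$ turns $Y$ into $\delta I$ and $\partial_\zeta$ into
$\partial_\phi$. One further derivative in each angle, which preserves the
error bounds by Cauchy's formula, turns eqs.~(\ref{y}) and (\ref{cov}) into
eqs.~(\ref{mean})--(\ref{var}).

\emph{The background.} When all amplitudes are non-negative, $I$ is odd and
analytic in the wider strip $|{\rm Re}\,\phi|<\pi$, and $I\sin\phi$ is an
analytic function of $\cos\phi$. The drift and the kernel are then regular and
$O(N)$ near $\phi=0$. Also $\Phi_\tau(0)=0$ and $\Phi_\tau'(0)\geq1$. The
argument above therefore applies unchanged with $D$ centred on $\zeta=0$. It
gives eqs.~(\ref{mean}) and (\ref{wl}) for $I'(0)$, with $\pi/2$ and $\zeta_0$
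replaced by $0$, as used in eq.~(\ref{background}).

\emph{The long-wire variance.} To obtain eq.~(\ref{alpha}), write the
logarithm in eq.~(\ref{var}), up to a constant, as
$$
-\ln\sin\frac{\phi+\psi}{2}-\ln\frac{\sin[(\phi-\psi)/2]}{(\phi-\psi)/2}
+\ln\frac{\phi^\alpha-\psi^\alpha}{\phi-\psi}.
$$
At $\phi=\psi=\pi/2$, the operator $\partial_\phi^2\partial_\psi^2$ gives
$1/8$ on the first term and $1/120$ on the second. The third term is the sum
of a function of $\phi$, a function of $\psi$, and $k(x)$, where
$x=\ln(\phi/\psi)$ and
$$
k(x)=\ln\frac{\sinh(\alpha x/2)}{\sinh(x/2)}
=\ln\alpha+\frac{\alpha^2-1}{24}x^2-\frac{\alpha^4-1}{2880}x^4+\dots .
$$
On this term the operator gives
$$
(2/\pi)^4\left[k''''(0)-k''(0)\right]=-(2/\pi)^4\,\frac{(\alpha^2-1)(\alpha^2+11)}{120}.
$$
Adding the three contributions and multiplying by $8$ yields
eq.~(\ref{alpha}).

\end{document}
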